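\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,booktabs,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\CI}{\operatorname{CI}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\aG}{\alpha_{\mathsf G}}
\newcommand{\aI}{\alpha_{\mathsf{iid}}}
\newcommand{\aM}{\alpha_{\mathsf{mart}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{assumption}{Assumption}

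\title{Minimax confidence sequences\\for heavy-tailed mean estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How narrow can a confidence sequence (CS) for a mean be when only a bound $\sigma^2$ on the conditional variance is known? We show that every Gaussian CS of half-width $\sigma z_t$ built from one-sided mixtures has a heavy-tailed counterpart, at the same level, whose half-width never exceeds $\sigma\sqrt{\exp(z_t^2)-1}$. We also solve the Gaussian problem exactly: the least two-sided error of any CS with prescribed widths equals a one-sided Brownian crossing probability. It follows that the attainable widths are characterized by Kolmogorov's integral test. For regular boundaries, the minimax error over all i.i.d.\ laws of variance at most $\sigma^2$ is asymptotically equal to the Gaussian one, constant included. For martingale data we determine small errors within a factor of two. Under a bounded $p$\textsuperscript{th} central moment ($1<p<2$) we obtain the sharp width constants, and show that a $\log\log t$ factor is necessary for martingale data but not for i.i.d.\ data.
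\end{abstract}

\section{Introduction}

Suppose that observations $X_1,X_2,\dots$ with a common unknown mean $\mu$ arrive one at a time. A \emph{$(1-\alpha)$-confidence sequence} \citep{DR} is a sequence of intervals $\CI_t$, each computed from $X_1,\dots,X_t$, such that
\begin{equation}
\Pr[\forall t\in\mathbb N^+,\ \mu\in\CI_t]\ge1-\alpha .
\end{equation}
For Gaussian data of variance $\sigma^2$, the standard construction is the method of mixtures \citep{RS,HRMS}. It reports $[\hmu_t\pm\sigma z_t]$, where $\hmu_t$ is the empirical mean and $z_t$ satisfies
\begin{equation}\label{eq:mix}
\int\exp\{t(\lambda z_t-\lambda^2/2)\}\,F(\d\lambda)\ge1
\end{equation}
for a measure $F$ on $(0,\infty)$ of total mass at most $\alpha/2$.

Building on Catoni's estimator \citep{Catoni}, Wang and Ramdas \citep{WR} obtained CSs that need only a bound $\sigma^2$ on the conditional variance. Their intervals have random widths. Their sharpest guarantee \citep[Corollary 10.2]{WR} is that, at each sufficiently large $t$ and with probability at least $1-\alpha/4$,
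\begin{equation}\label{eq:WR}
\tfrac12|\CI_t|\le4(\e+1)\,\sigma\sqrt{\frac{\log(2/\alpha)+2\log\log\e^2t}{t}} .
\end{equation}

Several later works bear on this bound. Bhatt et al.\ \citep{Bhatt2} refined the width analysis and treated infinite variance. Ramdas and Martinez-Taboada \citep{RMT} reached the sharp half-width $\sqrt{2\Var[X_1]\log\log t/t}$, almost surely at each fixed i.i.d.\ law, given a known bound on a moment of order \emph{greater} than two. Ruf and Waudby-Smith \citep{RW} proved iterated logarithm inequalities for i.i.d.\ data of finite variance, with remainders that depend on the tail of the law. At a \emph{single} sample size, van Parys and Zwart \citep{vPZ} identified the optimal error exponent $\frac12\log(1+w^2/\sigma^2)$ for half-width $w$. As for lower bounds, Farrell \citep{Farrell} and Duchi and Haque \citep{DH} showed that the order $\sqrt{\log\log t/t}$ cannot be avoided.

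In this paper we treat the widths as prescribed and ask for the least error that any procedure can achieve. Theorem~\ref{thm:main} transfers \eqref{eq:mix} to the setting of \citep{WR}, for every $t$ and $\alpha$. It turns \eqref{eq:WR} into a bound that holds for every data sequence and is smaller by the factor $4(\e+1)\approx14.9$ as $t\to\infty$. Theorem~\ref{thm:gauss} gives the exact Gaussian minimax error. Together they yield a necessary and sufficient condition on the widths (Theorem~\ref{thm:test}). For instance, the half-width
\[
\sigma\sqrt{(2\log\log t+c\log\log\log t)/t}
\]
is eventually attainable if and only if $c>3$. Theorem~\ref{thm:exact} goes on to find the constant in the minimax error for i.i.d.\ data, and Theorem~\ref{thm:p} treats infinite variance. Table~\ref{tab} summarizes the comparison.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{p{2.4cm}|p{5.4cm}|p{5.6cm}}
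\toprule
 & Earlier work & This paper\\ \midrule
Bounded variance, upper bound & \eqref{eq:WR}, with high probability \citep{WR}; sharp first-order constant with more than two moments \citep{RMT} & $\sigma\sqrt{\exp(z_t^2)-1}$, surely, for any $z_t$ in \eqref{eq:mix}; sufficiency of Kolmogorov's test\\ \midrule
Lower bound for arbitrary CSs & $\frac\sigma2\sqrt{(1-\alpha)\log\log t/t}$ infinitely often \citep{DH} & Exact Gaussian minimax error; necessity of Kolmogorov's test\\ \midrule
Bounded $p$\textsuperscript{th} moment, $1<p<2$ & $\mathcal O(t^{-(p-1)/p}\log t)$ \citep{WR,Bhatt2}; sharp constant at a single time \citep{vPZ} & $(\log(1/\alpha)/t)^{(p-1)/p}$ (i.i.d.) and $(\log\log t/t)^{(p-1)/p}$ (martingale), with sharp constants\\ \bottomrule
\end{tabular}
\caption{Half-widths of confidence sequences under moment assumptions.}\label{tab}
\end{table}

\section{Problem set-up and notations}

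The real-valued process $\{X_t\}$ is adapted to a filtration $\{\mathcal F_t\}$. Until Section~\ref{sec:p} we work under the two assumptions of \citep{WR}.

\begin{assumption}\label{a:mean}
For an unknown $\mu$ and all $t$, $\E[X_t\mid\mathcal F_{t-1}]=\mu$.
\end{assumption}
\begin{assumption}\label{a:var}
For a known $\sigma>0$ and all $t$, $\E[(X_t-\mu)^2\mid\mathcal F_{t-1}]\le\sigma^2$.
\end{assumption}

The \emph{error} of a sequence of intervals is $\Pr[\exists t,\ \mu\notin\CI_t]$. Given an integer $t_0\ge1$ and nonnegative numbers $w=\{w_t\}_{t\ge t_0}$, consider all procedures, possibly randomized, that always satisfy $|\CI_t|\le2\sigma w_t$ for $t\ge t_0$. The infimum of their worst-case errors is denoted by
\[
\aG(w)\le\aI(w)\le\aM(w).
\]
The worst case is taken, respectively, over i.i.d.\ $\mathcal N(\mu,\sigma^2)$ data, over i.i.d.\ data of variance at most $\sigma^2$, and over all processes satisfying Assumptions~\ref{a:mean} and~\ref{a:var}. None of these quantities depends on $\sigma$.

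We write $W$ for a standard Brownian motion, $\bPhi$ for the standard normal tail function, $[c\pm w]$ for $[c-w,c+w]$, and $a\sim b$ for $a/b\to1$. For a positive function $\psi$ on $[t_0,\infty)$, put
\begin{equation}
K[a,b]=\frac1{\sqrt{2\pi}}\int_a^b\psi(t)\,\e^{-\psi(t)^2/2}\,\frac{\d t}t,\qquad K=K[t_0,\infty].
\end{equation}
Finally, let
\[
\rho(z)=\sqrt{\e^{z^2}-1}=z+\mathcal O(z^3)\quad(z\downarrow0).
\]
Proofs not given in the text are in Appendix~\ref{app}.

\section{Confidence sequence via mixtures of Catoni-type supermartingales}

For $\lambda>0$, define the nondecreasing function
\begin{equation}
H_\lambda(y)=\frac12+\frac12\Big(\e^{-\lambda^2/2}+y\sqrt{1-\e^{-\lambda^2}}\Big)_+^2 .
\end{equation}
For small $\lambda$ it is close to Catoni's quadratic $1+\lambda y+\lambda^2y^2/2$.

\begin{lemma}\label{lem:H}
The processes $\prod_{i\le t}H_\lambda(\pm(X_i-\mu)/\sigma)$ are nonnegative supermartingales. Moreover, for all $z\ge0$,
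\begin{equation}\label{eq:prod}
y+y'\ge2\rho(z)\quad\Longrightarrow\quad H_\lambda(y)H_\lambda(y')\ge\exp(2\lambda z-\lambda^2).
\end{equation}
\end{lemma}
\begin{proof}
Put $a=\e^{-\lambda^2/2}$ and $b=\sqrt{1-a^2}$. If $Y$ has mean zero and variance at most one, then $\E H_\lambda(Y)\le(1+a^2+b^2)/2=1$. Applied conditionally, this proves the first claim.

Next let $u=(a+by)_+$ and $u'=(a+by')_+$. Since $(1+u^2)(1+u'^2)\ge(u+u')^2$,
\[
\sqrt{H_\lambda(y)H_\lambda(y')}\ge a+b\rho(z)=\e^{-\lambda^2/2}\Big(1+\sqrt{(\e^{\lambda^2}-1)(\e^{z^2}-1)}\Big).
\]
The Cauchy--Schwarz inequality for the power series shows that the last square root is at least $\e^{\lambda z}-1$.
\end{proof}

Product inequalities of this kind, with the quadratic optimized for one target width, are the feasibility criterion of \citep{vPZ}. The point of \eqref{eq:prod} is that it holds for every pair $(\lambda,z)$ with exactly the Gaussian exponent, so it can be mixed over $\lambda$. Let
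\[
M_t^\pm(m)=\int\prod_{i=1}^tH_\lambda\big(\pm(X_i-m)/\sigma\big)\,F(\d\lambda).
\]

\begin{theorem}[Mixture confidence sequence]\label{thm:main}
Let $F$ be a measure on $(0,\infty)$ of mass at most $\alpha/2$. Under Assumptions~\ref{a:mean} and~\ref{a:var}, the intervals
\[
\CI_t=\{m\in\mathbb R:\ M_t^+(m)<1,\ M_t^-(m)<1\}
\]
form a $(1-\alpha)$-CS. Whenever $z_t\ge0$ satisfies \eqref{eq:mix}, we have for every data sequence
\begin{equation}
|\CI_t|\le2\sigma\sqrt{\exp(z_t^2)-1}.
\end{equation}
\end{theorem}
\begin{proof}
The functions $M_t^\pm$ are monotone, so $\CI_t$ is an interval. By Ville's inequality, each of the nonnegative supermartingales $M_t^\pm(\mu)$ ever reaches $1$ with probability at most $\alpha/2$. If $m'-m\ge2\sigma\rho(z_t)$, then Cauchy--Schwarz and \eqref{eq:prod} give
\[
M_t^+(m)\,M_t^-(m')\ge\Big(\int\e^{t(\lambda z_t-\lambda^2/2)}F(\d\lambda)\Big)^2\ge1 .
\]
So $m$ and $m'$ cannot both lie in $\CI_t$.
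\end{proof}

For example, if $F$ is $\alpha\,\mathcal N(0,1)$ restricted to $(0,\infty)$, then \eqref{eq:mix} holds with the normal mixture boundary $z_t^2=(t+1)t^{-2}\log(4(t+1)/\alpha^2)$. At $t=1000$ and $\alpha=0.05$, the guarantee $\rho(z_t)$ exceeds $z_t$ by less than $0.4\%$. A discrete $F$, in the spirit of stitching \citep{HRMS}, handles any nondecreasing boundary.

\begin{corollary}\label{cor:stitch}
Let $\psi:[t_0,\infty)\to[1,\infty)$ be nondecreasing. There is a CS with error at most $3.3\,\e^{-\psi(t_0)^2/2}+6K$ and half-width at most $\sigma\rho(\psi(t)/\sqrt t)$ for all $t\ge t_0$. In particular, put
\[
\ell_t=\log(4/\alpha)+\log\log\e t+2\log(1+\log\log\e t).
\]
For every $\alpha\in(0,1)$ there is a $(1-\alpha)$-CS such that, surely and for all $t\ge1$,
\begin{equation}\label{eq:explicit}
\tfrac12|\CI_t|\le\sigma\sqrt{\exp\Big(\frac{2\ell_t+\log4\ell_t}{t}\Big)-1}.
\end{equation}
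\end{corollary}

The right side of \eqref{eq:explicit} is finite from the first observation on, and is asymptotic to $\sigma\sqrt{2\log\log t/t}$.

\section{Lower bounds}

The best CS for Gaussian data is not centered at the empirical mean. For nonincreasing $w$, define the \emph{rate-limited mean} by $c_{t_0}=\hmu_{t_0}$ and
\begin{equation}\label{eq:lazy}
c_t=\text{the point of }[c_{t-1}\pm\sigma(w_{t-1}-w_t)]\text{ nearest to }\hmu_t .
\end{equation}
It follows $\hmu_t$ as closely as it can while keeping the intervals $[c_t\pm\sigma w_t]$ nested.

\begin{theorem}[Exact Gaussian minimax error]\label{thm:gauss}
For every $w$,
\begin{equation}\label{eq:gauss}
\aG(w)\ge\Pr\big[\exists\text{ real }t\ge t_0:\ W_t>t\,w_{\fl t}\big].
\end{equation}
If $w$ is nonincreasing, equality holds and is attained by $[c_t\pm\sigma w_t]$.
\end{theorem}

The intervals $[\hmu_t\pm\sigma w_t]$ fail when either of two boundaries is crossed, whereas \eqref{eq:gauss} involves only one. The proof borrows the reflection comparison used in bounded-velocity stochastic control \citep{IW,BSW}. It also applies to random widths.

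\begin{corollary}\label{cor:lil}
Let $\{\CI_t\}$ be any $(1-\alpha)$-CS for i.i.d.\ $\mathcal N(\mu,\sigma^2)$ data. For Lebesgue-almost every $\mu$, with probability at least $1-\alpha$,
\[
\limsup_{t\to\infty}\frac{|\CI_t|}{2\sigma\sqrt{2\log\log t/t}}\ge1 .
\]
\end{corollary}

For Gaussian data, this doubles the constant of \citep[Proposition 12]{WR} and drops the requirement that $\hmu_t\in\CI_t$. It matches \eqref{eq:explicit}.

When $\log(1/\alpha)$ is comparable to $t$, Gaussian data are no longer the hardest case. The following finite-sample form of the two-point bound of \citep{vPZ} shows that the function $\rho$ is then needed.

\begin{proposition}\label{prop:two}
If $t\ge t_0$ is even and $w_t=\rho(z)$, then $\aI(w)\ge\e^{-tz^2/2}/\sqrt{8t}$.
\end{proposition}

\section{The integral test and the minimax error}

\begin{theorem}[Attainable widths]\label{thm:test}
Let $\psi_t>0$ be nondecreasing, and let $w_t=\psi_t/\sqrt t$ for $t\ge t_0$.
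\begin{enumerate}
\item[(i)] If $\sum_t\psi_t\e^{-\psi_t^2/2}/t<\infty$, then $\aM(w)\to0$ as $t_0\to\infty$.
\item[(ii)] If the series diverges, then $\aG(w)=1$ for every $t_0$.
\end{enumerate}
\end{theorem}

Thus the eventually attainable widths are the same for Gaussian data as under Assumptions~\ref{a:mean} and~\ref{a:var} alone. We next ask for the value of the error. Call a sequence of nondecreasing $C^1$ boundaries $\psi:[t_0,\infty)\to(0,\infty)$ \emph{regular} if, along the sequence,
\begin{equation}\label{eq:reg}
\psi(t_0)\to\infty,\qquad\sup_{t\ge t_0}t\psi'(t)\to0,\qquad\sup_{t\ge t_0}\psi(t)^4/t\to0 .
\end{equation}
The index of the sequence is suppressed, and $t_0$ depends on it. The last condition makes the errors of $\rho(z)$ and $z$ comparable in Proposition~\ref{prop:two}. A typical example is $\psi(t)^2=2b+c\log\log(\e t/t_0)$, with $c>2$ fixed, $b\to\infty$ and $t_0/b^2\to\infty$.

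\begin{theorem}[Minimax error]\label{thm:exact}
Along a regular sequence, with $z_t=\psi(t)/\sqrt t$,
\begin{equation}
\aI(z)\sim\aG(z)\sim1-\e^{-K/2},\qquad\aM(z)\le(1+o(1))K .
\end{equation}
\end{theorem}

No condition is placed on $K$, so both fixed and vanishing error levels are covered. No uniform integrability is assumed either: $\aI$ is a worst case over all laws of variance at most $\sigma^2$. When $K\to0$, the error $\aM$ lies between $(\frac12-o(1))K$ and $(1+o(1))K$.

The following procedure attains $\aI$; take $\sigma=1$. Fix $B\ge1$ and cut time into consecutive blocks, starting from $t_0$, so that a block starting at $t$ has length $n=\fl{B/z_t^2}$. At the start of the block, compute the Catoni-type \emph{pilot} $Z$ that solves
\begin{equation}\label{eq:pilot}
\sum_{t/\psi(t)^3<i\le t}\arsinh\big(z_t(X_i-Z)\big)=0 .
\end{equation}
Within the block, put $Y_s=(tZ+X_{t+1}+\dots+X_s)/s$. Run \eqref{eq:lazy} from $c_t=Z$, with $Y_s$ in place of $\hmu_s$ and $z$ in place of $w$, and report $[c_s\pm z_s]$. The constant of Theorem~\ref{thm:exact} is approached as $B\to\infty$.

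\section{Infinite variance data}\label{sec:p}

Now replace Assumption~\ref{a:var} by a weaker moment condition.

\begin{assumption}\label{a:p}
For known $p\in(1,2)$ and $v>0$, and all $t$, $\E[|X_t-\mu|^p\mid\mathcal F_{t-1}]\le v$.
\end{assumption}

Put $q=p/(p-1)$ and $c_p=\sqrt p\,(2-p)^{(2-p)/(2p)}$. At a single time $t$, the optimal half-width is $c_pv^{1/p}(\log(1/\alpha)/t)^{1/q}$ to first order, as $t\to\infty$ and then $\alpha\to0$. The upper bound is due to \citep{Lee,Bhatt1} and the lower bound to \citep{vPZ}.

\begin{theorem}\label{thm:p}
Suppose Assumptions~\ref{a:mean} and~\ref{a:p} hold.
\begin{enumerate}
\item[(i)] There is a constant $A_p$ with the following property. For every $L\ge1$, there is a CS for i.i.d.\ data with error at most $A_pL^2\e^{-L}$ and
\[
\tfrac12|\CI_t|\le v^{1/p}\frac{y_t}{1-y_t}\qquad\text{whenever }\ y_t:=c_p\Big(\frac{L+1}t\Big)^{1/q}<1 .
\]
\item[(ii)] Without the i.i.d.\ assumption, consider the requirement
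\[
\tfrac12|\CI_t|\le c\,v^{1/p}(\log\log t/t)^{1/q}\qquad\text{for all }t\ge t_0 .
\]
If $c>c_p$, then for every $\alpha$ some $(1-\alpha)$-CS meets it for some $t_0$. If $c<c_p$, every procedure that meets it has worst-case error one, even over independent observations.
\end{enumerate}
\end{theorem}

In (i) one can take $L=\log(1/\alpha)+2\log\log(\e/\alpha)+\mathcal O_p(1)$. For i.i.d.\ data, validity at all times therefore costs nothing to first order. The rate $t^{-1/q}$ is that of the Marcinkiewicz--Zygmund law (see \citep{RW} for nonasymptotic forms); what (i) adds is the optimal dependence on $\alpha$ and the optimal constant. The two parts differ because a fixed law must share its $p$\textsuperscript{th} moment among all scales, while a time-varying law can spend the whole of it at each scale in turn.

\section{Concluding remarks}

Under a conditional variance bound, the eventually attainable widths of a confidence sequence are exactly the Gaussian ones. For i.i.d.\ data and regular boundaries, the minimax errors agree asymptotically as well.

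One gap remains: we have not determined where $\aM/\aG$ lies in $[1,2]$ as $K\to0$. In terms of widths, this is an uncertainty of $2\log2$ in $\psi^2$. Our block argument needs the observations inside a block to be independent of the pilot, and so does not extend to martingale data. Also, the error of the block procedure is known only asymptotically, though uniformly over laws. For a guaranteed level at a given $\alpha$, one should use Theorem~\ref{thm:main}. Unlike the intervals of \citep{RMT}, our width guarantees are in terms of the bound $\sigma^2$ and not the true variance.

\appendix
\section{Omitted proofs and additional lemmas}\label{app}

By scaling, we take $\sigma=1$ and $v=1$ throughout.

\subsection{Explicit boundaries, lower bounds and the integral test}

\begin{proof}[Proof of Corollary~\ref{cor:stitch}]
Let $s_0=t_0$, $\psi_k=\psi(s_k)$ and $s_{k+1}=s_k(1+1/\psi_k)^2$, so that $s_k\to\infty$. Let $F$ have an atom of mass $\e^{(1-\psi_k^2)/2}$ at each $\lambda_k=\psi_k/\sqrt{s_k}$. For $t\in[s_k,s_{k+1}]$ and $z_t=\psi(t)/\sqrt t\ge\psi_k/\sqrt t$,
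\[
t(\lambda_kz_t-\lambda_k^2/2)\ge\tfrac12\psi_k^2-\tfrac12\psi_k^2\big(\sqrt{t/s_k}-1\big)^2\ge\tfrac12(\psi_k^2-1).
\]
So \eqref{eq:mix} holds. For $x\ge1$, the function $x\e^{-x^2/2}$ decreases and $x\log(1+1/x)\ge\log2$. Hence $\sqrt{2\pi}\,K[s_{k-1},s_k]\ge2\log2\cdot\e^{-\psi_k^2/2}$ for $k\ge1$. Twice the mass of $F$ is therefore at most
\[
2\sqrt\e\,\Big(\e^{-\psi_0^2/2}+\frac{\sqrt{2\pi}}{2\log2}K\Big)\le3.3\,\e^{-\psi_0^2/2}+6K .
\]

For \eqref{eq:explicit}, take $t_0=1$ and $\psi(t)^2=2\ell_t+\log4\ell_t$. Since $\ell_t\ge\log4$, we have $\psi(t)^2\le4\ell_t$, and so $\psi(t)\e^{-\psi(t)^2/2}\le\e^{-\ell_t}$. Also $\int_1^\infty\e^{-\ell_t}\d t/t=\e^{-\ell_1}=\alpha/4$. The error is thus at most $(3.3/\sqrt{4\log4}+6/\sqrt{2\pi})\,\alpha/4<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss} and Corollary~\ref{cor:lil}]
Realize the data as the unit increments of $\xi_t=\mu t+W_t$.

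\emph{Lower bound.} Give $\mu$ the prior $\mathcal N(0,1/h)$. The posterior mean $m_t=\xi_t/(t+h)$ is a continuous martingale in the filtration generated by $\xi$ and the randomization of the procedure. It converges to $\mu$, and $\d\langle m\rangle_t=\d t/(t+h)^2$.

For integer $t$, let $I_t=\bigcap_{t_0\le s\le t}\CI_s$ have center $c_t$ and half-length $r_t$; set $c_t=0$ if $I_t$ is empty or unbounded. For real $t\ge t_0$, define
\[
D_t=m_t-c_{\fl t},\qquad\beta_t=\int_{t_0}^t\operatorname{sgn}(D_s)\,\d m_s,
\]
with $\operatorname{sgn}(0)=1$. The martingale $\beta$ has the same deterministic quadratic variation as $m$. By L\'evy's characterization,
\begin{equation}\label{eq:law}
(\beta_\infty-\beta_s)_{s\ge t_0}\quad\text{has the law of}\quad\big(W_{s+h}/(s+h)\big)_{s\ge t_0}.
\end{equation}

By Tanaka's formula, $|D|-\beta$ is nondecreasing between consecutive integers. Suppose that all the intervals cover $\mu$, and that $r_{\fl s}<\infty$. The $I_t$ are nested and nonempty, so at an integer $t>s$ the process $|D|$ drops by at most $r_{t-1}-r_t$. Hence, for real $t\ge s$,
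\[
\beta_t-\beta_s-(r_{\fl s}-r_{\fl t})\le|D_t|\le|m_t-\mu|+r_{\fl t}.
\]
Letting $t\to\infty$, we find that on the coverage event
\begin{equation}\label{eq:key}
\beta_\infty-\beta_s\le\tfrac12|\CI_{\fl s}|\qquad\text{for all }s\ge t_0 .
\end{equation}
By \eqref{eq:law}, the Bayes error is at least $\Pr[\exists s\ge t_0:W_{s+h}>(s+h)w_{\fl s}]$. A strict crossing at $h=0$ persists for all small $h$, so Fatou's lemma gives \eqref{eq:gauss}.

For the corollary, take $h=t_0=1$. By \eqref{eq:law}, \eqref{eq:key} and the law of the iterated logarithm, the event that coverage holds and the limit superior is below $1$ has Bayes probability zero. By Fubini's theorem, it has probability zero for almost every $\mu$.

\emph{Attainment.} Fix $\mu$, take $h=0$, and let $c_t$ be given by \eqref{eq:lazy}. The process $m_t-m_{t_0}$ has independent centered Gaussian increments, with $\d\langle m\rangle_t=\d t/t^2$. The process $D$ is adapted to its filtration, so \eqref{eq:law} still holds. Moreover $D_{t_0}=0$, and at integer times
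\[
|D_t|=\big(|D_{t-}|-(w_{t-1}-w_t)\big)_+ .
\]
With Tanaka's formula, this shows that $|D_t|$ is the sum of $x_t=\beta_t+w_{\fl t}-w_{t_0}$ and a nondecreasing process that grows only when $D_t=0$. Skorokhod's lemma gives $|D_t|=x_t-\inf_{t_0\le s\le t}x_s$. In the limit,
\[
|\mu-c_\infty|=w_\infty+\sup_{s\ge t_0}\big(\beta_\infty-\beta_s-w_{\fl s}\big).
\]
The nested closed intervals all contain $\mu$ exactly when $|\mu-c_\infty|\le w_\infty$. By \eqref{eq:law}, the error equals the right side of \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Take $w'>w_t$ and $a=\sqrt{1+w'^2}$. The two laws on $\{\pm a\}$ with means $\pm w'$ have variance one. Their $t$-fold products coincide on the event that exactly $t/2$ observations are positive. This event has probability $\binom t{t/2}2^{-t}a^{-t}\ge a^{-t}/\sqrt{2t}$. The interval $\CI_t$ misses at least one of $\pm w'$, so one of the two errors is at least $a^{-t}/\sqrt{8t}$. Let $w'\downarrow w_t$.
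\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(i) Convergence forces $\psi_t\to\infty$. Replacing $\psi_t$ by $\min(\psi_t,\sqrt{\log t})$ preserves convergence and only shrinks $w$. So we may assume $\psi_t^4/t\to0$. The sequence $\tilde\psi_t=\sqrt{t\log(1+\psi_t^2/t)}$ is nondecreasing, and satisfies $\tilde\psi_t^2=\psi_t^2-o(1)$ and $\rho(\tilde\psi_t/\sqrt t)=w_t$. Apply Corollary~\ref{cor:stitch} to $t\mapsto\tilde\psi_{\fl t}$. Its error bound tends to zero as $t_0\to\infty$.

(ii) The Kolmogorov--Erd\H os--Feller test \citep{Feller} states that, for positive nondecreasing $\psi_t$ with a divergent series, almost surely $W_t>\sqrt t\,\psi_t$ for infinitely many integers $t$. Apply \eqref{eq:gauss}.
\end{proof}

\subsection{The minimax error}

Here all limits are along a regular sequence. Put $\varepsilon=\sup t\psi'(t)\to0$. Far enough along the sequence, $0\le\d\log\psi/\d\log t\le1/4$. In particular $z_t$ decreases, and $z_{t_0}\to0$. If $K<\infty$, then $\psi$ is unbounded, and $\d t/t\ge\d\psi/\varepsilon$ gives
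\begin{equation}\label{eq:init}
\e^{-\psi(t_0)^2/2}\le\sqrt{2\pi}\,\varepsilon K .
\end{equation}
Extend $\psi$ as a constant to the left of $t_0$. Let $F_{a,b}$ be the image under $s\mapsto z_s$ of the measure
\[
\frac{\psi(s)\e^{-\psi(s)^2/2}}{2\sqrt{2\pi}}\,\frac{\d s}s\quad\text{on }[a,b].
\]
Its mass is $K[a,b]/2$. Let $G_{a,b}(t)$ be the integral in \eqref{eq:mix} for $F=F_{a,b}$.

The first two lemmas give a version of the classical tangent approximation \citep{JL}, proved by the method of \citep{RS}.

\begin{lemma}\label{lem:laplace}
Uniformly in $t\ge t_0$:
\begin{enumerate}
\item[(i)] $G_{a,b}(t)\to1-2\bPhi(R/2)$ when $a=t\e^{-R/\psi(t)}$ and $b=t\e^{R/\psi(t)}$, with $R$ fixed;
\item[(ii)] $G_{a,b}(t)\le1+2K[a,b]+o(1)$, uniformly in $t_0\le a<b\le\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $s=t\e^u$ and $u=x/\psi(t)$. The integrand with respect to $\d x$ is
\[
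\frac1{2\sqrt{2\pi}}\cdot\frac{\psi(s)\e^{-\psi(s)^2/2}}{\psi(t)\e^{-\psi(t)^2/2}}\cdot\e^{-t(z_s-z_t)^2/2}.
\]
Since $|\psi(s)-\psi(t)|\le\varepsilon|x|/\psi(t)$, it converges to $\e^{-x^2/8}/(2\sqrt{2\pi})$, uniformly for bounded $x$. This gives (i).

For (ii), the middle factor is at most $1$ for $x\ge0$, and at most $\e^{|x|}$ for $x<0$. Also $z_s/z_t\le\e^{-u/4}$ for $u\ge0$, and $z_s/z_t\ge\e^{|u|/4}$ for $u\le0$. We distinguish three ranges.
\begin{itemize}
\item If $|u|\le3$, then $\sqrt t\,|z_s-z_t|\ge|x|/6$. The integrand is dominated by $\e^{|x|-x^2/72}$, so this range contributes at most $1+o(1)$.
\item If $3<u\le8\log\psi(t)$, then $z_s\le z_t/2$. The contribution is at most $8\psi(t)\log\psi(t)\,\e^{-\psi(t)^2/8}=o(1)$.
\item If $u<-3$, then $z_s\ge2z_t$. If $u>8\log\psi(t)$, then $tz_sz_t\le1$. In both cases $t(z_sz_t-z_s^2/2)\le1$, so the contribution is at most $\e K[a,b]/2$.\qedhere
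\end{itemize}
\end{proof}

\begin{lemma}\label{lem:cross}
Let $t_0\le a<b\le\infty$ and $\eta\ge0$ satisfy $K[a,b]<\infty$ and $\eta z_a\to0$. Then
\[
\Pr\big[\exists t\in[a,b]:W_t>tz_{\fl t}+\eta\big]\ge\frac{K[a,b]}{(2+o(1))(1+2K[a,b])}-2\e^{-\psi(a)^2/2}.
\]
\end{lemma}
\begin{proof}
The process $M_t=\int\e^{\lambda W_t-\lambda^2t/2}F_{a,b}(\d\lambda)$ is a continuous nonnegative martingale that tends to zero. Hence $\Pr[\sup M>\gamma]=K[a,b]/(2\gamma)$ for $\gamma>M_0$. Take
\[
\gamma=\e^{z_a(z_a+\eta)}\max\Big\{\sup_{t\ge t_0}G_{a,b}(t),\ 1+2K[a,b]\Big\}=(1+o(1))(1+2K[a,b]).
\]
The measure $F_{a,b}$ is supported on $[z_b,z_a]$. For $t\in[a,b]$ we have $tz_{\fl t}\le tz_t+z_a$. So $M_t>\gamma$ implies $W_t>tz_{\fl t}+\eta$.

For $t\le a$ and $\lambda\le z_a$, use
\[
\lambda z_a\frac{t+a}2-\frac{\lambda^2t}2=a\Big(\lambda z_a-\frac{\lambda^2}2\Big)+\frac{(t-a)\lambda(z_a-\lambda)}2\le a\Big(\lambda z_a-\frac{\lambda^2}2\Big).
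\]
Thus $M_t>\gamma$ at a time $t\le a$ forces $W_t>z_a(t+a)/2$. Brownian motion ever crosses this line with probability $\e^{-\psi(a)^2/2}$. If $b<\infty$, the same argument with $b$ in place of $a$ covers $t\ge b$, since $\lambda\ge z_b$.
\end{proof}

We turn to the block procedure, with $B$ fixed and $\mu=0$. To prove a bound that is uniform over blocks and laws, it suffices to consider an arbitrary choice, for each boundary in the sequence, of a block start $t$ and of the law of $X=X_1$. Abbreviate $z=z_t$ and $\psi=\psi(t)$. After passing to a subsequence, one of the following holds:
\begin{itemize}
\item[(L)] $\Var[X]\to1$, and $\E[X^2;z|X|>\delta]\to0$ for every $\delta>0$;
\item[(N)] for some fixed $\delta>0$, either $\Var[X]\le1-\delta$ throughout or $\E[X^2;z|X|>\delta]\ge\delta$ throughout.
\end{itemize}
The next lemma says that the pilot has at most a Gaussian tail, prefactor included. Its proof is a Cram\'er tilting argument; see \citep{CLX} for related moderate deviation results.

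\begin{lemma}\label{lem:pilot}
Uniformly over $y\in[z-B/(zt),z]$, we have $\Pr[Z\ge y]\le(1+o(1))\bPhi(y\sqrt t)$ in case \textup{(L)}, and $\Pr[Z\ge y]=o(\bPhi(\psi))$ in case \textup{(N)}.
\end{lemma}
\begin{proof}
Put $V=z(X-y)$ and $U=\arsinh V$. Then $\Pr[Z\ge y]=\Pr[S\ge0]$, where $S$ is a sum of $t'=t-\fl{t/\psi^3}$ independent copies of $U$. Let $\Delta(x)=1+x^2/2-\sqrt{1+x^2}\ge0$. Since $\e^U=V+\sqrt{1+V^2}$,
\[
\E\e^U=1-zy+\tfrac12z^2(1+y^2)-d,\qquad d=\tfrac12z^2(1-\Var[X])+\E\Delta(V)\ge0 .
\]
The quantities $t(y-z)^2$, $(t-t')y^2$ and $tz^2y^2$ all tend to zero. Hence
\begin{equation}\label{eq:mgf}
(\E\e^U)^{t'}\le\exp\{-ty^2/2-t'd+o(1)\}.
\end{equation}
Note also that $y\sqrt t=\psi-\mathcal O(1/\psi)$.

In case (N), $d\ge cz^2$ for a constant $c>0$, because $zy\to0$ and $\Delta(x)/x^2$ is bounded below on $|x|\ge\delta/2$. Markov's inequality gives $\Pr[S\ge0]=\mathcal O(\e^{-\psi^2/2-c\psi^2/2})=o(\bPhi(\psi))$.

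In case (L), $\E V^2\sim z^2$ and $\E\min(|V|^3,V^2)=o(z^2)$. For an absolute constant $C$,
\[
|U\e^U-V|\le CV^2,\qquad|U^2\e^U-V^2|+|U|^3\e^U\le C\min(|V|^3,V^2).
\]
Let $Q$ be the law tilted by $\e^U/\E\e^U$. Under $Q$, the variable $U$ has mean $\mathcal O(z^2)$, variance $(1+o(1))z^2$ and third absolute moment $o(z^2)$. By the Berry--Esseen theorem, the law of $S$ under $Q$ is within Kolmogorov distance $o(1/\psi)$ of a normal law of variance $(1+o(1))\psi^2$. The function $\e^{-s}\mathbf 1\{s\ge0\}$ has integral $1$ and total variation $2$. Therefore
\[
\Pr[S\ge0]=(\E\e^U)^{t'}\,\E_Q[\e^{-S};S\ge0]\le(\E\e^U)^{t'}\,\frac{1+o(1)}{\sqrt{2\pi}\,\psi}.
\]
Now use \eqref{eq:mgf} and $\bPhi(y\sqrt t)\sim\e^{-ty^2/2}/(\sqrt{2\pi}\,\psi)$.
\end{proof}

\begin{lemma}\label{lem:block}
Uniformly over blocks and laws, the probability that some interval of the block starting at $t$ misses $\mu$ is at most
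\[
\big(\tfrac12+B^{-1/2}+3B^{-1}+o(1)\big)\,K[t,t+n].
\]
\end{lemma}
\begin{proof}
We have $n/t\sim B/\psi^2$, and hence $K[t,t+n]\sim B\bPhi(\psi)$. Continue the recursion to time $t+n$. The intervals are nested, so it suffices to bound the probability that the last one misses $0$.

\emph{The Gaussian case.} First suppose that the data are standard Gaussian and that $Z$ is replaced by $\hmu_t$. Call the error $\pi$. Apply Theorem~\ref{thm:gauss} with the half-widths frozen after time $t+n$. Time inversion and the reflection principle bound the probability of a crossing after $t+n$ by $2\bPhi(\psi)$. So
\[
\pi\le2\bPhi(\psi)+\Pr\big[\exists s\in[t,t+n]:W_s>\psi\sqrt s\big].
\]
On the block, $\psi\sqrt s\ge\psi\sqrt t+\kappa z(s-t)$, where $\kappa=1/(1+\sqrt{1+n/t})\to1/2$. Let $\Gamma_\kappa=\max_{r\le B}(W_r-\kappa r)$. By scaling and independence of increments, the last probability is at most
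\[
\E\,\bPhi(\psi-\Gamma_\kappa/\psi)\le\bPhi(\psi)\,\E\,\e^{(1+\psi^{-2})\Gamma_\kappa}=\bPhi(\psi)\big(\E\,\e^{\Gamma_{1/2}}+o(1)\big).
\]
Here we used that the normal hazard rate is at most $\psi+1/\psi$ on $(-\infty,\psi]$. Girsanov's theorem gives $\e^x\Pr[\Gamma_{1/2}>x]=\Pr[\Gamma_{-1/2}>x]$ for $x>0$. Hence $\E\e^{\Gamma_{1/2}}=1+\E\Gamma_{-1/2}\le1+B/2+\sqrt B$, and
\begin{equation}\label{eq:pi}
\pi\le\big(B/2+\sqrt B+3+o(1)\big)\bPhi(\psi).
\end{equation}

\emph{The general case.} By symmetry, it suffices to bound the probability of $c_{t+n}>z_{t+n}$ by $\pi/2+o(\bPhi(\psi))$. The center $c_{t+n}$ is a nondecreasing function of $Z$ and of each $Y_s$. So the event implies $Z\ge T$, where the threshold $T=\inf\{Z:c_{t+n}>z_{t+n}\}$ is a function of $X_{t+1},\dots,X_{t+n}$. In particular, $T$ is independent of $Z$. Since $|c_{t+n}-Z|\le z-z_{t+n}\le B/(2zt)$, we have $T\in[z-B/(zt),z]$. In case (N), Lemma~\ref{lem:pilot} finishes the proof. In case (L), it gives the bound $(1+o(1))\,\E\bPhi(T\sqrt t)$.

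Let $T'$ be the threshold for Gaussian observations, so that $\E\bPhi(T'\sqrt t)=\pi/2$. Condition (L) is Lindeberg's condition for the $n$ summands $zX_{t+i}$. By the invariance principle, they can be coupled with Gaussian ones so that the largest difference $\zeta$ between the two sequences of unscaled partial sums satisfies $z\zeta\to0$ in probability. Adding $\zeta/t$ to $Z$ adds $\zeta/s$ to every $Y_s$. Monotonicity therefore gives $|T-T'|\le\zeta/t$, so $\psi\sqrt t\,|T-T'|\to0$ in probability.

Both $T\sqrt t$ and $T'\sqrt t$ lie in $[\psi-B/\psi,\psi]$, where the normal density is $\mathcal O(\psi\bPhi(\psi))$. By bounded convergence, $\E\bPhi(T\sqrt t)=\pi/2+o(\bPhi(\psi))$. Conclude by \eqref{eq:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Martingale data.} We may assume $K<\infty$. Fix $R$, put $a=t_0\e^{-R/\psi(t_0)}$, and let $\tilde z_t=\sqrt{\log(1+z_t^2)}\ge z_t-z_t^3$. On the window of Lemma~\ref{lem:laplace}(i) we have $\lambda\le2z_t$. There, replacing $z_t$ by $\tilde z_t$ lowers the exponent in \eqref{eq:mix} by at most $2tz_t^4=o(1)$. Hence $\tilde z_t$ satisfies \eqref{eq:mix} for all $t\ge t_0$, with
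\[
F=\frac{1+o(1)}{1-2\bPhi(R/2)}\,F_{a,\infty}.
\]
By \eqref{eq:init}, $K[a,\infty]\sim K$. Since $\rho(\tilde z_t)=z_t$, Theorem~\ref{thm:main} gives $\aM(z)\le(1+o(1))K/(1-2\bPhi(R/2))$. Let $R\to\infty$.

For the other claim, pass to a subsequence on which $K\to K_\infty\in[0,\infty]$. It suffices to bound $\aG$ from below and $\aI$ from above.

\emph{The case $K_\infty=0$.} Theorem~\ref{thm:gauss}, Lemma~\ref{lem:cross} and \eqref{eq:init} give $\aG(z)\ge(1-o(1))K/2$. Summing Lemma~\ref{lem:block} over the blocks and then letting $B\to\infty$ gives $\aI(z)\le(1+o(1))K/2$.

\emph{The case $K_\infty>0$.} For $\delta>0$, define $T_j$ by $K[t_0,T_j]=j\delta$, and put $T_j'=T_j\psi(T_j)^6$. Then $\psi(T_j')\le2\psi(T_j)$ eventually, and $K[T_j,2T_j']\to0$.

For the lower bound, fix $\delta$ and an integer $J$ with $J\delta<K_\infty$. Put $\eta_j=\psi(T_j)\sqrt{T_j}$. Then $\eta_jz_{T_j'}\to0$ and $\Pr[|W_{T_j}|>\eta_j]\to0$. The events
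\[
E_j=\big\{\exists t\in[T_j',T_{j+1}]:\ W_t-W_{T_j}>tz_{\fl t}+\eta_j\big\},\qquad0\le j<J,
\]
are independent. Lemma~\ref{lem:cross} with $\eta=2\eta_j$ shows that $\Pr[E_j]\ge\delta/(2+4\delta)-o(1)$. Outside an event of vanishing probability, each $E_j$ implies a crossing in \eqref{eq:gauss}. Thus
\[
\liminf\aG(z)\ge1-\Big(1-\frac\delta{2+4\delta}\Big)^J .
\]
Letting $\delta\to0$ and $J\delta\to K_\infty$ gives $1-\e^{-K_\infty/2}$.

The upper bound is trivial if $K_\infty=\infty$. Otherwise take $\delta=K/J$ and $T_J=\infty$. Let group $j$ consist of the blocks that start in $[T_j',T_{j+1})$. Since \eqref{eq:pilot} discards the earliest observations, group $j$ uses only observations with indices in $(2T_j,2T_{j+1}]$. The groups are therefore independent. By Lemma~\ref{lem:block}, each group errs with probability at most $(\frac12+B^{-1/2}+3B^{-1})\delta+o(1)$, and the remaining blocks have total error $o(1)$. Multiply the coverage probabilities of the groups, then let $J\to\infty$ and $B\to\infty$. This gives $\limsup\aI(z)\le1-\e^{-K_\infty/2}$.
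\end{proof}

\subsection{Infinite variance}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $g(x)=\sqrt{1+x^2}-1$, so that $\e^{\arsinh x}=1+x+g(x)$. The ratio $g(x)/|x|^p$ is largest when $\sqrt{1+x^2}=1/(p-1)$. Its maximum $C_p$, the constant used in \citep{Lee,Bhatt1}, satisfies $C_p(q/c_p)^p=q-1$.

\emph{One sample size.} Given $n$ and $L\ge1$ with $y=c_p(L/n)^{1/q}<1$, put
\[
w=\frac y{1-y},\qquad\lambda=\frac{qL}{nw},\qquad\lambda'=\lambda(1+w)=\frac q{c_p}\Big(\frac Ln\Big)^{1/p}.
\]
Let $Z$ solve $\sum_{i\le n}\arsinh(\lambda(X_i-Z))=0$. Put $V_i=\lambda(X_i-\mu-w)$ and $S=qL+\sum_{i\le n}\arsinh V_i$. Then $Z\ge\mu+w$ exactly when $S\ge qL$. By Minkowski's inequality,
\[
n\,\E[g(V_i)\mid\mathcal F_{i-1}]\le nC_p\lambda'^p=(q-1)L .
\]
Also $n\,\E[V_i\mid\mathcal F_{i-1}]=-qL$. Hence $\E\e^S\le\e^{(q-1)L}$. Markov's inequality and symmetry give
\begin{equation}\label{eq:single}
\Pr[|Z-\mu|\ge w]\le2\e^{-L}.
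\end{equation}

\emph{Part (i).} For i.i.d.\ data we sharpen \eqref{eq:single}. Put $\nu=n\E g(V_1)\le(q-1)L$. Then $\E\e^S\le\e^\nu$. Since $|\arsinh x-x|\le g(x)$, we also have $\E S\ge-\nu$. So $\E[\e^S-1-S]\le2\nu\e^\nu$. The function $\e^x-1-x$ is nonnegative, and is at least $\e^x/2$ for $x\ge2$. As $qL\ge2$, it follows that
\[
\Pr[Z\ge\mu+w]\le4\nu\e^{\nu-qL}\le4\nu\e^{-L}.
\]
Convexity and $g(2x)\le4g(x)$ give $g(x+x')\le2g(x)+2g(x')$. Hence
\[
\nu\le2n\,\E g\big(\lambda'(X_1-\mu)\big)+(qL)^2/n .
\]

Let $n_0$ be the least integer exceeding $c_p^qL$, and let $n_{k+1}=\lceil(1+1/L)n_k\rceil$. For $n_k\le t<n_{k+1}$, report the interval $[Z\pm w]$ computed at time $n_k$. Since $L/n_k\le(L+1)/t$, the width is as claimed.

It remains to show that $\sum_k\nu_k=\mathcal O_p(L^2)$. We have $\sum_k(qL)^2/n_k=\mathcal O_p(L^2)$. Also $n_k=(q/c_p)^pL\,\lambda_k'^{-p}$ and $g(x)\le\min(x^2,|x|)$. So, for $x\neq0$,
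\[
\sum_kn_k\,g(\lambda_k'x)\le(q/c_p)^pL\,|x|^p\sum_k\min\big\{|\lambda_k'x|^{2-p},|\lambda_k'x|^{1-p}\big\}=\mathcal O_p(L^2)\,|x|^p .
\]
The last step uses $1<p<2$ and $\lambda_k'/\lambda_{k+1}'\ge(1+1/L)^{1/p}$, which bound the sum by two geometric series. Take expectations, and apply a union bound over $k$ and the two signs.

\emph{Part (ii), $c>c_p$.} Use \eqref{eq:single} at the times $n_k=\lceil(1+\eta)^k\rceil$ with $L_k=(1+\eta)\log k$, for $k\ge k_0$, and keep each interval until the next such time. The error is at most $2\sum_{k\ge k_0}k^{-1-\eta}$. The half-width is at most $(1+o(1))\,c_p((1+\eta)^2\log\log t/t)^{1/q}$. Take $\eta$ small and $k_0$ large.

\emph{Part (ii), $c<c_p$.} We combine a binary expansion of the mean, as in \citep{DH}, with three-point laws, as in \citep{vPZ}. Choose $\kappa<1$ and $c'$ with $c<c'<\kappa c_p$. Put
\[
t_k=(k!)^3,\qquad b_k=c'(\log k/t_k)^{1/q},\qquad\theta=\sqrt{p(2-p)},\qquad s_k=\big(b_k/(\kappa\theta)\big)^q .
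\]
Let $Q_k^\pm$ have mass $s_k(1\pm\theta)/2$ at $\kappa s_k^{-1/p}$, mass $s_k(1\mp\theta)/2$ at $-\kappa s_k^{-1/p}$, and the remaining mass at $0$. These laws have means $\pm b_k$ and $L^p$ norm $\kappa$. Their Hellinger affinity is
\[
A=1-(2-p)s_k=1-\big(b_k/(\kappa c_p)\big)^q .
\]

Consider testing $Q_k^+$ against $Q_k^-$ from $n\le t_k$ observations, with equal prior weights. The Bayes error is $\frac12A^n\E_*\e^{-|\Lambda|/2}$. Here $\Lambda$ is the log-likelihood ratio, and $\E_*$ refers to the normalized geometric mean of the two laws. Under that law the summands of $\Lambda$ are i.i.d.\ and symmetric, and $\E_*\Lambda^2=\mathcal O(ns_k)=\mathcal O(\log k)$. By Jensen's inequality, for large $k$ the error is at least
\begin{equation}\label{eq:testing}
\tfrac12\exp\Big\{-(1+o(1))\Big(\frac{c'}{\kappa c_p}\Big)^q\log k\Big\}\ge\frac1k .
\end{equation}

Take $k_0$ large and independent uniform signs $\epsilon_k$, $k\ge k_0$. Put $\mu_k=\sum_{j=k_0}^k\epsilon_jb_j$ and $\mu=\lim\mu_k$. The remainder $r_k=\mu-\mu_k$ satisfies $|r_k|\le2b_{k+1}$. Epoch $k$ consists of the times in $(t_{k-1},t_k]$, except that epoch $k_0$ starts at time $1$. Given the signs, let the observations be independent, with
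\[
X_i=\mu_{k-1}+Y_i+\Xi_i\qquad\text{in epoch }k .
\]
Here $Y_i$ has law $Q_k^{\epsilon_k}$. Independently, $\Xi_i=r_k/\pi_k$ with probability $\pi_k=1/(k^2t_k)$, and $\Xi_i=0$ otherwise. Then $\E X_i=\mu$ and $\|\Xi_i\|_p^q=|r_k|^q/\pi_k=\mathcal O(\log k/k)$. So $\|X_i-\mu\|_p\le\kappa+o(1)\le1$, and the assumptions hold for every sign sequence.

Since $\log\log t_k\sim\log k$, the half-width at time $t_k$ is below $b_k-2b_{k+1}$. Coverage at time $t_k$ thus implies that the center of $\CI_{t_k}$ lies on the side of $\mu_{k-1}$ indicated by $\epsilon_k$.

Now consider the idealized model in which all $\Xi_i$ are set to zero. There, the data before epoch $k$ are independent of $\epsilon_k$. Conditionally on those data and on the earlier signs, the center is on the wrong side with probability at least $1/k$, by \eqref{eq:testing}. Since $\prod_k(1-1/k)=0$, almost surely it is on the wrong side for some $k$. The true and idealized data differ with probability at most $\sum_{k\ge k_0}k^{-2}$. For some sign sequence, the coverage probability is therefore at most this sum. Let $k_0\to\infty$.
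\end{proof}

\end{document}
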